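\documentclass[11pt,envcountsame]{llncs}
\usepackage{cite,amsmath,amssymb,mathrsfs}
\newcommand{\inv}{^{-1}}
\newcommand{\rt}{\mathrm{rt}}
\title{A gap below the \v{C}ern\'y bound for one-cluster automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\spnewtheorem{Thm}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{Lemma}[Thm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{Conjecture}[Thm]{Conjecture}{\bfseries}{\itshape}
\spnewtheorem{Prop}[Thm]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{Rmk}[Thm]{Remark}{\itshape}{\rmfamily}
\spnewtheorem{Claim}{Claim}{\itshape}{\rmfamily}
\begin{document}
\maketitle

\begin{abstract}
A synchronizing one-cluster automaton with $n$ states, level $\ell$ and cycle
length $m$ is known to have a reset word of length at most
$(m-1)(n-1)+m\ell\leq (n-1)^2$. We prove that, for $n>612$, \v{C}ern\'y's
automaton is the only one that needs $(n-1)^2$ letters. If $m$ is prime, all the
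others need fewer than $(n-1)^2-n/51$, and a gap of linear order is best
possible. We also show that the bound $(m-1)(n-1)+m\ell$ is attained whenever
$m\geq2$, $\ell\geq 1$ and $n\geq 6m+5\ell$.
\end{abstract}

\section{Introduction}
Consider a complete deterministic automaton $\mathscr A=(Q,\Sigma)$ with $n$
states. It is \emph{synchronizing} if $|Qw|=1$ for some $w\in\Sigma^*$. Such a
$w$ is a \emph{reset word}, and the least length of one is the \emph{reset
threshold} $\rt(\mathscr A)$. The central problem of the subject is the following.

\begin{Conjecture}[\v{C}ern\'y~\cite{cerny}]
If $\mathscr A$ is synchronizing, then $\rt(\mathscr A)\leq (n-1)^2$.
\end{Conjecture}

Equality holds for the automaton on $\mathbb Z_n$ in which one letter adds $1$
and another sends $0$ to $1$ and fixes all other states. By a \emph{\v{C}ern\'y
automaton} we mean this automaton, up to renaming, repeated letters and letters
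acting as the identity. Experiments~\cite{Trahtman,AGV,KKS} suggest that for
large $n$ no other automaton attains the bound, or even comes close to it. For
two letters, a conjecture of Ananichev, Gusev and Volkov~\cite{AGV} puts the next
value at $n^2-3n+4$. It is known that, for $n\geq5$, adding a genuinely new
letter to a \v{C}ern\'y automaton lowers its reset threshold~\cite{BDZ}.

Following B\'eal and Perrin~\cite{BealPerrin}, we call $\mathscr A$
\emph{one-cluster} if some letter $a$ has a single cycle $C$ on $Q$. Its
\emph{level} is the least $\ell\geq0$ with $Qa^\ell=C$, and we write $m=|C|$.
Automata of level $0$ are \emph{circular}. They satisfy the conjecture by
Pin~\cite{Pin} for prime $n$ and by Dubuc~\cite{Dubuc} in general.
Steinberg~\cite{Steinberg} proved for prime $m$ that
\begin{equation}\label{known}
\rt(\mathscr A)\leq B:=(m-1)(n-1)+m\ell\leq (n-1)^2-(n-m)(n-m-1).
\end{equation}
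Zhu~\cite{Zhu} recently obtained the same bound for every $m$, by proving an
extension property conjectured in~\cite{KKS}. That paper also gives automata
attaining $B$ for $m=2$ and $\ell=n-2$.

Here we go below these bounds. Let $\mathscr A$ be a synchronizing one-cluster
automaton, over any alphabet, that has $n>612$ states and is not a \v{C}ern\'y
automaton. Theorem~\ref{main} states that $\rt(\mathscr A)<(n-1)^2$, and that
\[
\rt(\mathscr A)<(n-1)^2-n/51\qquad\text{if $m$ is prime.}
\]
It also lowers $B$ itself by $m/50$ for long cycles of prime length. The order
of the gap cannot be improved, since there are one-cluster automata with $m=n-1$
and reset threshold $n^2-3n+4$~\cite{AGV,GP}. We start from the extension
argument of Pin and Steinberg and show that, if almost all of its steps have the
largest possible length, then they determine the automaton.

For short cycles and low positive level the situation is different.
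Theorem~\ref{sharp} shows that $B$ is the exact maximum of the reset threshold
for all $m\geq 2$, $\ell\geq1$ and $n\geq 6m+5\ell$.

\section{Proof of the main result}

Throughout this section $\mathscr A$ is synchronizing and one-cluster with
respect to $a$, and $m\geq2$. Put
\[
d=n-m,\qquad K=d+\ell+1,\qquad L=n+\ell=K+m-1,
\]
so that $\ell\leq d$ and $B=\ell+K+(m-2)L$. We identify $C$ with $\mathbb Z_m$
in such a way that $qa=q+1$. In inequalities and exponents, a residue stands for
its representative in $\{0,\ldots,m-1\}$. The \emph{phase} of $q\in Q$ is
$\varphi(q)=qa^\ell-\ell\in C$. We write $[S]$ for the characteristic vector of
a set $S$, and $[q]$ for $[\{q\}]$.

Let $M$ be the monoid of words $w$ with $Cw\subseteq C$. It contains $a$ and
$\Sigma^*a^\ell$. For $w\in M$ and $S\subseteq C$ put
$Sw\inv=\{q\in C\mid qw\in S\}$. We say that $w$ \emph{merges} $S$ if $|Sw|=1$,
and \emph{extends} $S$ if $|Sw\inv|>|S|$. Let $t_s$ be the least length of a
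word of $M$ that merges an $s$-subset of $C$. An $s$-set merged by such a word
is \emph{optimal}. Clearly $\rt(\mathscr A)\leq\ell+t_m$.

To a word $\beta\in M$ we attach the function $x(q)=|q\beta\inv|-1$ on $C$. It
has sum $0$, and the states where it equals $-1$ are the \emph{holes} of
$\beta$. For $f\colon C\to\mathbb Q$ let $Df(j)=\sum_q f(q)x(q-j)$. Then
\begin{equation}\label{gain}
D[S](j)=|S(\beta a^j)\inv|-|S|.
\end{equation}
If $x=[g]-[0]$, then $\beta a^j$ extends $S$ exactly when $j\notin S$ and
$j+g\in S$. In that case we call $j$ a \emph{trigger} of $S$.

A \emph{basic word} is a word $ua^\ell$, with $|u|=d+1$, that is not injective
on $C$. It is \emph{elementary} if $x=[h+g]-[h]$ with $\gcd(g,m)=1$. We begin
with the familiar ascending chain argument (cf.~\cite{Kari,Steinberg}), keeping
track of the case of equality.

\begin{Lemma}\label{chain}
We have $t_2\leq K$. If $t_2=K$, then basic words exist. If moreover $d\geq1$,
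then each of them has $x=[h+g]-[h]$ for some $h$ and some $g\neq0$.
\end{Lemma}
\begin{proof}
Let words act linearly on $\mathbb Q^Q$, and let $U_i$ be the span of the vectors
$[C]v-[C]$ with $|v|\leq i$. The linear map $\Phi\colon[q]\mapsto[\varphi(q)]$
has a kernel $N$ of dimension $d$, and $[C]v-[C]\in N$ if and only if $va^\ell$
is injective on $C$. The chain $0=U_0\subseteq U_1\subseteq\cdots$ grows strictly
until it becomes constant, and it leaves $N$ because there is a reset word. So
the least $k$ with $U_k\nsubseteq N$ is at most $d+1$, and $t_2\leq k+\ell\leq K$.

If $t_2=K$, then $k=d+1$, so there is a basic word, $U_d=N$, and $\dim U_i=i$
for $i\leq d$. Let $d\geq1$, and let $vca^\ell$ be basic with $c\in\Sigma$. The
map $y\mapsto yc\Phi$ kills $U_{d-1}$, so $Nc\Phi$ has dimension at most $1$. As
$N$ is spanned by the vectors $[q]-[\varphi(q)]$, the space $Nc\Phi$ is spanned
by a difference of two basis vectors. It contains
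$([C]v-[C])c\Phi=([C]vc-[C])\Phi$, which is a translate of $x$. Since $x$ is
non-zero with integer values at least $-1$, the result follows.
\qed\end{proof}

Call $\mathscr A$ \emph{slow} if $m>600$, $d\leq m/50$, $t_2=K$,
$t_{s+1}\leq t_s+L$ for $2\leq s<m$, and
\[
\Delta:=K+(m-2)L-t_m\leq m/50.
\]
In a slow automaton $K\leq m/25+1$ and
\begin{equation}\label{budget}
t_{s'}-t_s\geq(s'-s)L-\Delta\qquad(2\leq s\leq s'\leq m).
\end{equation}
A residue $s$ is \emph{tight} if $2\leq s<m$ and $t_{s+1}=t_s+L$. Besides $0$
and $1$, at most $\Delta$ residues fail to be tight. If $s$ is tight, then no
word of $M$ shorter than $L$ extends an optimal $s$-set.

The next two lemmas show that a counterexample to the main theorem is slow and
has only elementary basic words. The first treats prime cycles.

\begin{Lemma}\label{prime}
Suppose that $m=p$ is a prime greater than $600$, that $d\leq p/50$, and that
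$\rt(\mathscr A)\geq B-p/50$. Then $\mathscr A$ is slow and every basic word is
elementary.
\end{Lemma}
\begin{proof}
Let $\beta\in M$ have length $t_2$ and not be injective on $C$. As
in~\cite{Pin,Steinberg}, irreducibility of $1+X+\cdots+X^{p-1}$ shows that the
kernel of $D$ consists of the constants. Its image is therefore the space of
functions of sum $0$. By \eqref{gain}, each non-empty proper subset of $C$ is
extended by some $\beta a^j$ with $j<p$. Hence $t_{s+1}\leq t_s+t_2+p-1$ and
$\rt(\mathscr A)\leq\ell+t_p\leq B-(p-1)(K-t_2)$. It follows that $t_2=K$ and
that $\mathscr A$ is slow. If $d\geq1$, Lemma~\ref{chain} finishes the proof.

Now let $d=0$. Then $K=1$, $L=p$, and $\beta$ is any non-injective letter. Let
$g=\sum_q q\,x(q)\in\mathbb Z_p$. Suppose that $s$ is tight and $S$ is an optimal
$s$-set. Then $D[S](j)\leq0$ for $j\neq-1$, and $D[S](-1)\leq1$ by
\eqref{budget}. Also $D[S]\neq0$ and $\sum_j j\,D[S](j)=-sg$ in $\mathbb Z_p$.
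Hence $g\neq0$ and
\begin{equation}\label{tightset}
D[S]=[-1]-[sg-1].
\end{equation}
This determines $S$, which we denote by $S_s$. If $s$ and $s+1$ are both tight,
then $(S_s+1)\beta\inv=S_{s+1}$.

\begin{Claim}
We have $g=1$.
\end{Claim}
\begin{proof}[of claim]
Put $R=1-g$. Define a linear map $\Theta$ on $\mathbb Q^C$ by
$\Theta Df=D(f\circ\beta)$ and $\Theta[0]=[-1]$. It preserves sums, so it has
the same characteristic polynomial as $f\mapsto f\circ\beta$. Let $\Gamma$ be
the set of residues $sg$ with $s$ and $s+1$ tight. It omits at most $2\Delta+3$
residues, and \eqref{tightset} gives $\Theta[b]=[b-R]$ for $b\in\Gamma$.

Let $i$ and $b$ be non-zero residues such that $s=(b-i)/g$ is tight. The set
$T=S_s(a^{p-1-i})\inv$ has $D[T]=[i]-[b]$, and in particular $|T\beta\inv|=s$.
For $l<i-1$ the word $\beta a^l\beta a^{p-1-i}$ is too short to extend $S_s$, so
\[
(\Theta[i])(l)\leq(\Theta[b])(l)\qquad(l<i-1).
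\]
Fix $l$ and one of $i,b$. For all but $3\Delta+6$ values of the other, that
value lies in $\Gamma$, differs from $l+R$, and makes $(b-i)/g$ tight. With
$P=p-3\Delta-8$, we conclude that for every $i\neq0$
\begin{equation}\label{signs}
(\Theta[i])(l)\leq0\ \text{ if }l<i-1,\qquad
(\Theta[i])(l)\geq0\ \text{ if }l<P.
\end{equation}

Suppose $g\neq1$, so that $R\notin\{0,1\}$. For $b\in\Gamma$, the first
inequality forces the residue $b-R$ to exceed $b$. Let $V_b$ be the span of
$[b],\ldots,[p-1]$. By \eqref{signs}, $V_b$ is $\Theta$-invariant whenever
$b\in\Gamma$ and $b\leq P$. If $b,b+1\in\Gamma$ and $b<P$, then $\Theta$ is zero
on $V_b/V_{b+1}$. There are at least $P-1-2(2\Delta+3)=p-7\Delta-15$ such $b$.
Thus $\beta$ has at most $7\Delta+15<p/3$ non-zero eigenvalues, counted with
multiplicity, and so $|C\beta^p|<p/3$. This gives $t_4\leq p$, contrary to
\eqref{budget}.
\end{proof}

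Let $E=[S_{s+1}]-[S_s+1]$, where $s$ and $s+1$ are tight. Then $E$ is
integer-valued, has sum $1$, and satisfies $DE=[-1]-[0]$. Choose
$G\colon\mathbb Z\to\mathbb Z$ with $G(q)-G(q-1)=E(q)$, so that $G(q+p)=G(q)+1$.
For every tight $s$,
\[
[S_s](q)=\sum_{i=0}^{s-1}E(q-i)=G(q)-G(q-s),
\]
since both sides have the same sum and the same image under $D$.

Put $\omega=2\Delta+4$. By counting, each integer in $[\omega,2\omega)$ is a sum
of two tight numbers. Hence $G(q')\geq G(q)$ whenever $q'-q\geq\omega$. If $q_0$
is least with $G(q_0)\geq1$, then $G=1$ on $[q_0+\omega,q_0+p-1]$. So $E$ is
supported on the arc $[q_0,q_0+\omega]$.

Take a tight $s$ with $2\omega+1\leq s\leq2\omega+1+\Delta$. Then $S_s$ contains
an arc of $\omega+1$ points and lies in an arc of $7\Delta+13$ points. The holes
of $\beta$ lie in an arc of $\Delta+1$ points, because an optimal set
$C\setminus\{q\}$ is extended by $\beta a^j$ whenever $q-j$ is a hole, and then
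$j\geq p-1-\Delta$. So for some $j\neq-1$ the set $S_s-j$ contains no hole. As
$D[S_s](j)\leq0$, the function $x$ vanishes on $S_s-j$. Thus $x$ is supported on
an arc of $p-\omega-1$ points.

Summing over the two supporting arcs, form the Laurent polynomials
$\sum E(q)X^q$ and $\sum x(q)X^{-q}$. Their product reduces to $X\inv-1$ modulo
$X^p-1$, and its exponents differ by at most $p-2$. It therefore equals
$X^\alpha(1-X)$ for some $\alpha$. The first factor takes the value $1$ at $X=1$,
so it is a power of $X$. Hence $x=[h+1]-[h]$ for some $h$.
\qed\end{proof}

For cycles of arbitrary length we use the following theorem of
Dubuc~\cite[Proposition~4.6]{Dubuc} (for $\ell=0$) and Zhu~\cite{Zhu} (for
$\ell\geq1$): every non-empty proper subset of $C$ is extended by a word
$wa^\ell$ with $|w|\leq n$.

\begin{Lemma}\label{composite}
If $n>612$ and $\rt(\mathscr A)\geq(n-1)^2$, then $\mathscr A$ is slow and every
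basic word is elementary.
\end{Lemma}
\begin{proof}
The quoted theorem gives $t_{s+1}\leq t_s+L$. By Lemma~\ref{chain} and
\eqref{known}, we have $d=\ell\leq1$ and $\mathscr A$ is slow with $\Delta=0$.
If $C\setminus\{q\}$ is optimal, then $q+1$ is the only hole of every basic word.
Label this state $0$, and fix a basic word $\beta$, with $x=[g]-[0]$.

An optimal $s$-set with $2\leq s<m$ has no trigger other than $m-1$. In
particular, the two states of an optimal pair differ by $\pm g$. So the subgroup
$H=\langle g\rangle$ is the same for all basic words. Suppose that its index $e$
is at least $2$, and put $\kappa=|H|\geq2$. A set has a trigger in each coset of
$H$ that it meets but does not contain. Hence an optimal $\kappa$-set $S$ is a
coset.

For a letter $c$ and $q\in C$ put $\bar c(q)=\varphi(qc)$. The map $\bar c$ is a
permutation unless $d=0$ and $c$ is basic. In either case the preimage of a coset
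has $\kappa$ elements. Moreover $\varphi(qc)\in\bar c(\varphi(q))+H$ for all
$q\in Q$. This needs proof only when $d=1$ and $q$ is the state $r$ outside $C$.
In that case the first letter $b$ of $\beta$ sends some state of $C$ to $r$. If
$\varphi(rc)-\bar c(\varphi(r))$ is non-zero, then $bca$ is basic and this
difference is its value of $g$.

Say that $c$ \emph{splits} a coset if $\bar c$ does not map it into a single
coset. Some letter $c$ splits a coset. Otherwise all letters would permute the
cosets, and states in different cosets could never be merged. Counting preimages
shows that $c$ splits at least two cosets. Each of them contains at least two
states $i$ with $\bar c(i+g)\notin\bar c(i)+H$, so there is such a state with
$i\leq m-e-2$.

Take any such $i\leq m-e-2$, and $j\in\{1,\ldots,e\}$ with $\bar c(i+g)\in S-j$.
Then $S'=S(ca^j)\inv$ has $\kappa$ elements and has $i$ as a trigger. So
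$\beta a^ica^j$ extends $S$, and its length is at most $L$. Therefore $i=m-e-2$,
$j=e$, $S'=\bar c\inv(S)$, and $T=S'(\beta a^i)\inv$ is an optimal
$(\kappa+1)$-set. If $d=0$ we could have used $j=0$ instead, so $d=1$.

Suppose $\kappa\geq3$. The pair merged by $\beta$ then has a trigger, so it lies
in $-1+H$. It is contained in $T$. But $T$ has $\kappa+1$ elements and no trigger
outside $-1+H$, so it meets this coset in one point, a contradiction.

Thus $\kappa=2$, $m=2e$ and $g=e$. The conclusions above hold for every splitting
letter $c$, every basic $\beta$, and every pair $S$ merged by a basic word
$\beta_0$. They show that the cosets split by $c$ are exactly the two that make
up $U=\{-2,-1\}+H$. If $S'c\subseteq C$, then $\beta a^ic\beta_0$ merges three
states and is shorter than $t_3$. So $zc=r$ for some $z\in S'$. Consequently
every basic word merges the same pair $S=\varphi(r)+H$.

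Let $c'$ be the second letter of a basic word. Then $cc'a$ is basic, and it
differs from the permutation $q\mapsto\bar c'(\bar c(q))+1$ only at $z$. Hence
$z\in S$ and $\bar c'(\bar c(S))=-1+H$. Now $S'$ has a trigger, so $S'\neq S$,
and $\bar c(S)$ meets $S$ in exactly one point. It follows that $S\subseteq U$,
that $c'$ is a splitting letter, and that $\bar c(S)$ meets both cosets of $U$.
As $\bar c(U)$ is a union of two cosets, $\bar c(U)=U$.

We may therefore take $c=c'$ and $\beta=cca$. Then $S'-i=\{e,q\}$ with
$q\in1+H$, and so $T=S\cup\{\bar c^{-2}(q-1)\}$. Since $e\geq3$, the last state
lies outside $U$. Thus $T$ has a trigger other than $m-1$. This contradiction
shows that $e=1$.
\qed\end{proof}

From here through Proposition~\ref{rigid}, we assume that $\mathscr A$ is slow
and that all basic words are elementary. Fix a basic word $\beta$, and choose the
origin of $C$ so that $x=[g]-[0]$. The sets with a single trigger $\lambda$ are
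the progressions
\[
I(\lambda,s)=\{\lambda+g,\lambda+2g,\ldots,\lambda+sg\}\qquad(1\leq s<m).
\]
Put $S_s=I(-1,s)$, so that $I(\lambda,s)=S_s(a^{m-1-\lambda})\inv$. For tight
$s$, the only optimal $s$-set is $S_s$. Let $R$ be the residue of $1-g$. We can
now identify $\beta$ completely.

\begin{Lemma}\label{exact}
We have $(g-1)\beta=g$, and $q\beta=q+R$ for all other $q\in C$. Moreover
$R\leq K$, and all basic words act in the same way on $C$.
\end{Lemma}
\begin{proof}
Let $\gamma(q)=(q-R)\beta$ and $A_t=\gamma\inv\{g,\ldots,tg\}$ for $1\leq t<m$.
Then $|A_t|=t+1$, and the first assertion says that $A_t=\{0,g,\ldots,tg\}$ for
all $t$. This holds if $t$ and $t+1$ are tight, because then
$(S_t+1)\beta\inv=S_{t+1}$. Call $r$ \emph{regular} if $r-1,r,r+1,r+2$ are all
tight. At most $4\Delta+5$ residues are not regular. For regular $r$, each of
$rg$ and $(r+1)g$ is its own unique preimage under $\gamma$. So if $rg$ is a
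trigger of a set $T$, then it is a trigger of $\gamma\inv(T)$.

Suppose that $A_t\neq\{0,\ldots,tg\}$. Then $A_t$ has a trigger $kg$ with
$0\leq k\leq m-2$. To each residue $r$ attach the residues
\[
j=-1-rg,\qquad i=rg-R,\qquad i'=(k-r)g-R.
\]
The integer $j+i+i'$ has mean $3(m-1)/2$, so it is at most $15(m-1)/8$ for at
least $m/5$ values of $r$. Since $9\Delta+12<m/5$, we can choose one of these
values so that $r$ and $k-r$ are regular and $s=t-r$ is tight.

The set $J=\gamma\inv(I(rg,s))$ equals $A_t\setminus A_r$ if $r<t$, and
$A_t\cup(C\setminus A_r)$ if $r>t$. In the first case $k>r$, and in the second
$k<r$. In both cases $|J|=s$, and $rg$ and $kg$ are triggers of $J$. Hence
$S_s(a^i\beta a^j)\inv=J-rg$ has the triggers $0$ and $(k-r)g$. Its preimage
under $\beta$ has $s+1$ elements and the trigger $i'$. Therefore
\[
t_{s+2}-t_s\leq|\beta a^{i'}\beta a^i\beta a^j|\leq3K+15(m-1)/8<2L-\Delta,
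\]
contrary to \eqref{budget}. This proves the first assertion.

Next take a tight $s$ with $sg\neq1$. Then $S_s$ contains both or neither of $0$
and $g$, so $S_s\beta\inv=S_s-R$. Hence $\beta a^{m-1-R}\beta$ extends $S_s$, and
$R\leq K$. Finally, for a basic word with $x=[h+g]-[h]$, the optimal sets of
consecutive tight sizes $s$ and $s+1$ differ by the state $h+(s+1)g-1$. Two
consecutive values of $s$ determine $g$ and $h$, and so the action of the word.
\qed\end{proof}

We now regard $g$ as the integer $1-R$. Thus $1\leq|g|\leq K$ and $R\leq2|g|$.
The next lemma limits how many triggers can be used in one turn of the cycle.

\begin{Lemma}\label{schedule}
Let $v\in M$ and $2\leq s<m$, and let $S\subseteq I(\lambda,s)v\inv$ have $s+e$
elements, where $e\geq0$. Let $\theta_1,\ldots,\theta_r$ be non-negative integers
with $\theta_{k+1}\geq\theta_k+R$. Suppose that, modulo $m$, each $\theta_k$ is a
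trigger of $S\cup\{\theta_1,\ldots,\theta_{k-1}\}$. Then
\[
\theta_r\geq\lambda+(r+e-1)(m-1)-|v|-\Delta.
\]
\end{Lemma}
\begin{proof}
If $\theta$ is a trigger of $T$, then Lemma~\ref{exact} gives
$T(\beta a^\theta)\inv=(T\cup\{\theta\})-\theta-R$. In particular
$(\beta a^{m-1})^{s-2}\beta$ merges $S_s$. Take successive preimages of $S_s$
under $a^{m-1-\lambda}$, $v$, $\beta a^{\theta_1}$ and the words
$\beta a^{\theta_{k+1}-\theta_k-R}$. We obtain at least $s+e+r$ states, so
\[
t_{s+e+r}\leq K+(s-2)L+(m-1-\lambda)+|v|+\theta_r+rK.
\]
By \eqref{budget}, the left side is at least $K+(s+e+r-2)L-\Delta$.
\qed\end{proof}

This forces short injective words to respect the cyclic order.

\begin{Lemma}\label{translation}
If $v\in M$ is injective on $C$ and $|v|\leq K$, then $v$ acts on $C$ as a
translation.
\end{Lemma}
\begin{proof}
Let $\psi$ be the inverse of the permutation induced by $v$, and put
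$\Lambda=K+\Delta$. We draw three consequences from Lemma~\ref{schedule}.
\begin{enumerate}
\item[(i)] $\psi(\lambda)\geq\lambda-\Lambda$ for all $\lambda$.
\item[(ii)] If $\lambda>\Lambda$ and $2\leq s<m$, then any two triggers $i<i'$ of
$\psi(I(\lambda,s))$ satisfy $i'-i<R$.
\item[(iii)] If $\lambda>\Lambda+K$, then the two states of $\psi(I(\lambda,2))$
differ by $\pm g$.
\end{enumerate}
For (i), take $s=m-1$ and $\theta_1=\psi(\lambda)$. If (ii) fails, the sequence
$i,i'$ gives $i'>m-1$. If (iii) fails, the pair is $\{i+g,i'+g\}$ with triggers
$i<i'$. By (ii), $i'-i<R$, so $R\geq2$ and $g<0$. The sequence
$i',\,i+m,\,i'+m-g$ then satisfies the hypotheses of Lemma~\ref{schedule}. Its
last term is at most $2(m-1)+R$, which gives $\lambda\leq\Lambda+R$, a
contradiction.

Let $q_1=m-1-K$, and let $Z$ be the set of integers in $[\Lambda+3K,q_1]$ that
are congruent to $q_1$ modulo $|g|$. By (iii), neighboring elements of $Z$ have
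images differing by $\pm g$. As $\psi$ is injective, there is a $c$ such that
either $\psi(q)=c-q$ on $Z$ or $\psi(q)=c+q$ on $Z$.

In the first case pick $q_2\in Z$ with $K+\Lambda<q_1-q_2\leq2K+\Lambda$.
Applying (i) to $q_1$ gives $\psi(q_2)<2K+\Lambda$. Applying it to $q_2$ gives
$\psi(q_2)\geq m-1-3K-2\Lambda$. These are incompatible.

In the second case pick $\lambda_1,\lambda_2\in Z$, neither an end of $Z$, with
$2K\leq\lambda_1-\lambda_2\leq3K$. Suppose that $\psi$ is not the translation by
$c$. Let $\mu$ be the first term of $\lambda_k,\lambda_k+g,\ldots$ with
$\psi(\mu)\neq\mu+c$. It is the same state for $k=1,2$. The set
$\psi\{\lambda_k+g,\ldots,\mu\}$ has the triggers $\lambda_k+c$ and
$\psi(\mu)-g$. By (ii), the state $\psi(\mu)-g$ is at distance less than $K$ from
both $\lambda_1+c$ and $\lambda_2+c$, which is impossible.
\qed\end{proof}

We are now able to recognize the automaton.

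\begin{Prop}\label{rigid}
A slow automaton whose basic words are all elementary is a \v{C}ern\'y automaton.
\end{Prop}
\begin{proof}
Suppose first that $d=0$. Then $R\leq K=1$ and $g\neq0$, so $R=0$. Every
non-injective letter is basic, so it sends $0$ to $1$ and fixes the other states.
Any other letter $c$ is a translation by some residue $\rho$. The word
$\beta ca^{m-1-\rho}$ has length $L+1-\rho$ and extends each $S_s$, so
$\rho\leq1$. Thus $\mathscr A$ is a \v{C}ern\'y automaton.

Now suppose that $d\geq1$. We shall reach a contradiction. For each letter $c$,
the word $ca^\ell$ is shorter than $t_2$. By Lemma~\ref{translation} there is a
residue $\rho_c$ with $\varphi(qc)=q+\rho_c$ for $q\in C$. Say that $q\in Q$
\emph{slips} under $c$ if $\varphi(qc)-\varphi(q)-\rho_c\neq0$, and call this
residue the size of the slip. Only states outside $C$ can slip.

As $\mathscr A$ is synchronizing, some path starting in $C$ contains a slip.
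Take a shortest one, starting at $z$ and labeled by $u$. Its intermediate states
are distinct and lie outside $C$, so $|u|\leq d+1$. Before the last letter of $u$
is read, the states of $C$ have distinct images. At least one of these slips, and
at most $d<m$ do. Hence $ua^\ell$ is not a translation, and by
Lemma~\ref{translation} it is not injective on $C$. So $u=c_1\cdots c_{d+1}$, the
states $q_i=zc_1\cdots c_i$ with $1\leq i\leq d$ make up $Q\setminus C$, and only
$q_d$ can slip. If it slips under $c$, then $c_1\cdots c_dca^\ell$ differs from a
translation only at $z$, and is basic. By Lemma~\ref{exact}, $z=g-1$ and every
slip has size $g$.

If $zu=q_i$, put $v=uc_{i+1}\cdots c_{d+1}a^\ell$. If $zu\in C$, then
$zua^{\ell-1}=z$, and we put $v=ua^{\ell-1}ua^\ell$. In both cases $v\in M$,
$|v|\leq2K$, and the path from $z$ labeled by $v$ has exactly two slips. There is
a residue $\rho$ such that $qv=q+\rho+n_qg$ for all $q\in C$, where $n_q$ counts
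the slips on the path from $q$. Since $t_3>2K+\ell$, no prefix of $v$ sends three
states of $C$ to $q_d$. Hence $\sum_qn_q\leq2|v|\leq4K<m-4$.

Put $\lambda=z+\rho+g$. Choose $s$ with $2\leq s\leq m-3$ such that $\lambda+sg$
is none of the residues $q+\rho+kg$ with $q\in C$ and $0\leq k<n_q$. Let
$I=I(\lambda,s)$. Then $q+\rho\in I$ implies $qv\in I$, and also
$zv=\lambda+g\in I$. So $Iv\inv$ contains the set
$S=(I\cup\{\lambda-g\})-\rho$ of size $s+1$. Its triggers $\lambda-\rho$ and
$\lambda-\rho-2g$ can be represented by $\theta_1\leq m-1$ and
$\theta_2=\theta_1+2|g|$. Lemma~\ref{schedule} yields
$m-1+2K\geq2(m-1)-2K-\Delta$, which is false.
\qed\end{proof}

The main result follows at once.

\begin{Thm}\label{main}
Let $\mathscr A$ be a synchronizing one-cluster automaton with $n$ states, level
$\ell$ and cycle length $m$ that is not a \v{C}ern\'y automaton.
\begin{enumerate}
\item If $m$ is prime, $m>600$ and $n-m\leq m/50$, then
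\[\rt(\mathscr A)<(m-1)(n-1)+m\ell-m/50.\]
\item If $m$ is prime and $n>612$, then $\rt(\mathscr A)<(n-1)^2-n/51$.
\item If $m$ is arbitrary and $n>612$, then $\rt(\mathscr A)<(n-1)^2$.
\end{enumerate}
\end{Thm}
\begin{proof}
Part 1 follows from Lemma~\ref{prime} and Proposition~\ref{rigid}. Part 3 is
trivial for $m=1$, and otherwise follows from Lemma~\ref{composite} and
Proposition~\ref{rigid}. In part 2, if $d\leq m/50$, then $m\geq50n/51>600$ and
part 1 applies. Otherwise $d>n/51>12$, so $d(d-1)>n/51$ and \eqref{known}
suffices.
\qed\end{proof}

\section{Sharpness for short cycles}

Some restriction on $n-m$ is necessary in the first part of Theorem~\ref{main},
as the following construction shows.

\begin{Thm}\label{sharp}
Let $m\geq2$, $\ell\geq1$ and $n\geq6m+5\ell$. The largest reset threshold of a
synchronizing one-cluster automaton with $n$ states, level $\ell$ and cycle
length $m$ is exactly $(m-1)(n-1)+m\ell$.
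\end{Thm}
\begin{proof}
By \eqref{known}, one example suffices. Keep $d=n-m$ and $L=n+\ell$. Choose
$1\leq h\leq m$ and $d-m<k\leq d$ with $h+\ell\equiv1$ and $k+2\equiv h$
modulo $m$. The states are $C=\mathbb Z_m$ and $q_1,\ldots,q_d$. Write $q_0=0$,
$q_{d+1}=q_h$ and $T=\{q_h,\ldots,q_{h+\ell-1}\}$. Put $\varphi(q)=q$ on $C$, and
$\varphi(q_i)=\min(i,k)\bmod m$ for $1\leq i\leq d$.

The letter $a$ sends $q_i$ to $q_{i+1}$ for $h\leq i<h+\ell-1$, and every other
state $q$ to $\varphi(q)+1$. It is one-cluster with cycle $C$ and level $\ell$.
For $0\leq i\leq d$, a letter $b_i$ sends $q_i$ to $q_{i+1}$. If $k\leq i<d$, we
call $b_i$ \emph{idle}; it fixes the states of $T$ and sends each remaining $q$
to $\varphi(q)$. Any other $b_i$ agrees with $a$ away from $q_i$.

Idle letters preserve $\varphi$. The other letters add $1$ to it, except that
$b_d$ adds $2$ at $q_d$. We call this transition the \emph{slip}. The word
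$b_0\cdots b_da^\ell$ sends $0$ to $1$ and fixes the rest of $C$, so the
automaton is synchronizing.

Place a token on each state and read a shortest reset word, identifying tokens
that meet. Put $Y=d-h-\ell+2$. The hypothesis on $n$ gives $2L\leq3Y\leq3L$. We
use four observations.
\begin{enumerate}
\item[(a)] Tokens meet only in $C$, since a state outside $C$ has at most one
preimage under each letter.
\item[(b)] Slips are at least $Y$ steps apart, since for $h+\ell\leq i\leq d$ the
state $q_i$ is entered only from $q_{i-1}$, by $b_{i-1}$. Also, a token starting
in $C\cup T$ cannot slip before time $Y$.
\item[(c)] A token can leave $C$ only from $0$, and from there it needs at least
$d+1$ steps to slip.
\item[(d)] A token at $q_h$ needs at least $\ell$ non-idle letters to reach $C$.
To reach $0$ without slipping it needs at least $\ell+m-1$, since their number
must be congruent to $\ell-1$ modulo $m$.
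\end{enumerate}
The \emph{class} of a token is its value of $\varphi$ minus the number of
non-idle letters read, modulo $m$. It changes only in a slip, when it grows by
$1$. A slip is \emph{emptying} if it leaves the token's old class empty.

\begin{Claim}
No emptying slip occurs before time $d+\ell+1$.
\end{Claim}
\begin{proof}[of claim]
Suppose that a class is emptied at a time $\tau\leq d+\ell<2Y$. By (b), the
tokens that started in this class and in $C\cup T$ have not slipped earlier, so
they all slip together. One of them started in $C$. By (a) and (c), they were all
at $0$ at some time $\tau'<\ell$. If $\rho$ non-idle letters had been read by
then, the class is $-\rho$. But the token starting at $q_{h+\ell-1-\rho}\in T$
has this class, and it is at $q_{h+\ell-1}$ at time $\tau'$.
\end{proof}

Let $f$ be the final class. For $1\leq j<m$, let $\tau_j$ be the time of the last
slip out of class $f+j$. These slips are emptying, $\tau_1<\cdots<\tau_{m-1}$,
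and no slip follows $\tau_{m-1}$. Suppose that there are $E$ further emptying
slips. Then for at least $m-2-2E$ indices $j\leq m-2$, no emptying slip lies
between $\tau_j$ and $\tau_{j+1}$, and class $f+j+1$ is emptied only once.

For such $j$ we have $\tau_{j+1}-\tau_j\geq L$. If some slip lies in between,
this follows from (b). Otherwise, the token placed on $q_h$ at time $\tau_j$
joins a non-empty class and must meet its other members before slipping again.
By (a), (c) and (d), this takes at least $(\ell+m-1)+(d+1)=L$ steps. Hence the
time from the first emptying slip to the last is at least
\[
(m-2+E)Y+(m-2-2E)(L-Y)=(m-2)L+E(3Y-2L)\geq(m-2)L.
\]
By (a), the last letter of a shortest reset word brings all tokens into $C$. So
by (d), at least $\ell$ letters follow $\tau_{m-1}$. The word therefore has
length at least $(d+\ell+1)+(m-2)L+\ell=B$.
\qed\end{proof}

These automata have large alphabets. At the largest level $\ell=n-m$, two letters
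are enough to come within a constant of $B$ for each fixed $m$. The case $m=2$
gives the value $3n-5$ obtained in~\cite{Zhu}.

\begin{Prop}
For $n>m\geq2$ there is a two-letter one-cluster automaton with $n$ states, cycle
length $m$, level $n-m$ and reset threshold $B-(m-1)(m-2)$.
\end{Prop}
\begin{proof}
On $\{1,\ldots,n\}$, let $a$ subtract $1$ and let $b$ add $1$, except that $1a=m$
and $nb=n-m$. On $C=\{1,\ldots,m\}$ the word $b^{d+1}a^d$ acts as
$i\mapsto\min(i+1,m)$. So $a^d(b^{d+1}a^d)^{m-1}$ is a reset word, and it has the
stated length.

Conversely, $a$ identifies only $1$ and $m+1$, and $b$ identifies at most $n-m-1$
and $n$. Along any word, the images of $Q$ with more than $m$ elements are
intervals. The first image of size $m$ is $C$, and it needs at least $d$ letters.
From then on the largest and smallest states of the image differ by at most $m$.
Each further decrease in size is therefore made by $a$, from a set containing $1$
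and $m+1$, and leaves a subset of $C$.

Starting from a subset of $C$, the difference can reach $m$ only when $b$ is
applied to a set containing $n$. This takes at least $d+1$ letters and produces a
set that again contains $n$. At least $d$ more letters are needed to bring its
largest state down to $m+1$ and apply $a$. So each of the last $m-1$ decreases
costs at least $2d+1$ letters.
\qed\end{proof}

\begin{Rmk}
One would like to know that, for large $n$, every synchronizing one-cluster
automaton other than a \v{C}ern\'y automaton has reset threshold at most
$n^2-3n+4$. Theorem~\ref{main} falls short of this in two ways. For prime $m$ it
gives a gap of $n/51$ rather than $n-3$, because the argument needs most sizes to
be tight. For composite $m$ it gives only a strict inequality, because $D$ may
then annihilate non-constant functions.
\end{Rmk}

\end{document}
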